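\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{prob}[theo]{Problem}
\theoremstyle{definition}
\newtheorem*{defi}{Definition}
\newtheorem{exam}[theo]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\m}{\mathfrak m}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}

\begin{document}

\title{Direct factors of toric manifolds and unique decomposition up to homotopy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A \emph{toric manifold} is a non-singular complete toric variety. Masuda asked whether its decomposition into a product of indecomposable toric manifolds is unique in the smooth category. We prove uniqueness in the homotopy category, in all dimensions, for toric and for quasitoric manifolds. The main step is a splitting theorem: if the integral cohomology ring is a tensor product, then the underlying simplicial complex is a join, and each tensor factor restricts isomorphically onto the cohomology of an invariant submanifold. It follows that every homotopy direct factor of a toric manifold is homotopy equivalent to a toric manifold. In the smooth category we show that a toric manifold has only finitely many decompositions. We prove smooth uniqueness and cancellation for factors that have complex dimension at most three, are Bott manifolds, or have Picard number at most two. This extends a result of Hatanaka on factors of dimension at most two. The general smooth problem remains open.
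\end{abstract}

\maketitle

\section{Introduction}

Hilton and Roitberg~\cite{HR} found closed simply connected manifolds $M$ and $N$ of different homotopy types such that $M\times S^3$ and $N\times S^3$ are diffeomorphic. Thus the direct factors of a manifold are in general not determined by it, even up to homotopy. One expects better behaviour from \emph{toric manifolds}, that is, non-singular complete toric varieties. Among the rigidity problems in his survey~\cite{Mas}, Masuda asked whether the decomposition of a toric manifold into a product of indecomposable toric manifolds is unique in the smooth category.

Hatanaka~\cite{Hat} proved that the decomposition is unique in the category of algebraic varieties. She also proved that it is unique in the smooth category when all factors have complex dimension at most two, and proposed extending the question to topological analogues of toric manifolds. Uniqueness also holds for $\Q$-trivial Bott manifolds, by the classification of Choi and Masuda~\cite{CM}. These smooth results concern manifolds that are determined by their cohomology rings. This approach cannot work in general, since Fu, Gong, Ivanov and Li~\cite{FGIL} have constructed toric manifolds with isomorphic cohomology rings and different homotopy types in every complex dimension at least four.

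We solve the decomposition problem in the homotopy category, with no restriction on the factors. In Theorem~\ref{factor} we show that if a toric manifold is homotopy equivalent to a product of two CW complexes, then both are homotopy equivalent to toric manifolds. In Theorem~\ref{unique} we show that the indecomposable factors are unique up to order and homotopy equivalence. The homotopy types of toric manifolds therefore form a free commutative monoid under the direct product. The same results hold for the quasitoric manifolds of Davis and Januszkiewicz~\cite{DJ}.

Both theorems rest on Theorem~\ref{split}, which realises an arbitrary tensor factor of the cohomology ring by an invariant submanifold. The closest earlier results treat particular rings. Masuda and Panov~\cite[\S5]{MP} showed that a quasitoric manifold with the cohomology of $(\C P^1)^n$ lies over a cube and has a triangular characteristic matrix. Choi, Panov and Suh~\cite{CPS} used Koszul homology to recognise products of simplices from the cohomology ring. Our proof uses Koszul homology as well, together with the lemma on principal minors from~\cite{Dob} and~\cite{MP}. A tensor decomposition defines a projection on the module of minimal relations of the ring, and we prove that this projection is triangular in the basis of Stanley--Reisner monomials.

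The smooth category is treated in Section~\ref{smooth}. A toric manifold has only finitely many smooth decompositions (Corollary~\ref{finite}). The decomposition is unique when each factor has complex dimension at most three, is a Bott manifold, or has second Betti number at most two (Theorem~\ref{smuniq}). For such manifolds an arbitrary toric factor can be cancelled (Theorem~\ref{smcanc}). We do not settle the smooth problem in general. Our method produces tangential homotopy equivalences between factors, and for general factors of complex dimension four or more we cannot replace them by diffeomorphisms.

Cohomology is taken with integer coefficients.

\section{Toric and quasitoric manifolds}

Let $X$ be a toric or quasitoric manifold of real dimension $2n$. The following facts are due to Danilov~\cite{Dan} and Davis and Januszkiewicz~\cite{DJ}; see also~\cite[Ch.~5 and~7]{BP}.

The manifold $X$ is closed and simply connected, and its tangent bundle is stably a sum of complex line bundles. Let $D_1,\ldots,D_m$ be its characteristic submanifolds, which in the toric case are the invariant prime divisors. For $\sigma\subset[m]=\{1,\ldots,m\}$ put $D_\sigma=\bigcap_{i\in\sigma}D_i$. The sets $\sigma$ with $D_\sigma\ne\varnothing$ form a simplicial complex $K$, which triangulates the $(n-1)$-sphere. For $\sigma\in K$, the submanifold $D_\sigma$ is again toric, projective toric or quasitoric if $X$ is so. Its complex is the link of $\sigma$, and its characteristic submanifolds are the $D_\sigma\cap D_i$ with $i$ in this link.

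Let $x_i\in\Lambda=H^2(X)$ be the class dual to $D_i$. The group $\Lambda$ is free of rank $m-n$, and
\begin{equation}\label{basis}
  \{x_i\colon i\notin\sigma\}\text{ is a basis of $\Lambda$ for every maximal simplex $\sigma\in K$.}
\end{equation}
In particular, each $x_i$ is a primitive vector. Put $S=\Sym\Lambda$ and let $\m\subset S$ be the ideal generated by $\Lambda$. We regard elements of $S$ as polynomial functions on $\Hom(\Lambda,\Z)$, and their degrees are the polynomial ones.

A \emph{missing face} of $K$ is a minimal subset of $[m]$ that is not a simplex. Every vertex belongs to a missing face, because $K$ is not a cone. The cohomology of $X$ is torsion-free, and
\begin{equation}\label{ring}
  H^*(X)=S/I,\qquad I=\Bigl(x_P=\prod_{i\in P}x_i\colon P\text{ is a missing face}\Bigr).
\end{equation}
We call $R=I/\m I$ the \emph{module of minimal relations}, and write $f_P$ for the class of $x_P$ in $R$.

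\begin{lemm}\label{rel}
The classes $f_P$ form a basis of $R$ over $\Z$.
\end{lemm}
\begin{proof}
Let $J\subset\Z[t_1,\ldots,t_m]$ be the Stanley--Reisner ideal of $K$, and let $\theta=(\theta_1,\ldots,\theta_n)$ be the ideal of linear relations among the $x_i$. The ring $\Z[t_1,\ldots,t_m]/J$ is the equivariant cohomology of $X$ and is free over $\Z[\theta_1,\ldots,\theta_n]$. Hence $J\cap\theta=\theta J$, so $I=J/\theta J$ and $R=J/(t_1,\ldots,t_m)J$. The last group has the minimal monomials of $J$ as a basis.
\end{proof}

\begin{defi}
A missing face $P$ is \emph{isolated} if it is disjoint from all other missing faces. In this case $K$ is a join $\partial P*L$, where $\partial P$ is the boundary of the simplex on $P$.
\end{defi}

\begin{lemm}\label{curve}
Let $P$ be an isolated missing face with $k$ vertices, let $K=\partial P*L$, and let $\tau$ be a maximal simplex of $L$. There is $C\in\Hom(\Lambda,\Z)$ with
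\[
  x_i(C)=\pm1\quad\text{for }i\in P,\qquad x_j(C)=0\quad\text{for }j\notin P\cup\tau.
\]
Every homogeneous element of $I$ of degree less than $k$ vanishes at $C$. If $g\in I$ has degree $k$, then the coefficient of $f_P$ in its class is $g(C)/x_P(C)$.
\end{lemm}
\begin{proof}
By~\eqref{basis}, the classes $x_j$ with $j\notin P\cup\tau$, together with any one $x_i$ with $i\in P$, form a basis of $\Lambda$. This gives $C$. A missing face $Q\ne P$ is disjoint from $P$ and is not contained in $\tau$, so $x_Q(C)=0$. The remaining statements follow from~\eqref{ring}.
\end{proof}

The next lemma is due to Dobrinskaya~\cite{Dob}; it is contained in~\cite[Lemma~3.3]{MP}. We include the short proof.

\begin{lemm}\label{minor}
If all principal minors of a square integer matrix equal $1$, then a simultaneous permutation of its rows and columns makes it upper triangular.
\end{lemm}
\begin{proof}
Draw an arrow $i\to j$ for each non-zero off-diagonal entry in position $(i,j)$. We have to show that there is no directed cycle. The vertices of a shortest cycle are joined by no further arrows. The corresponding principal minor is therefore $1$ plus a non-zero product, a contradiction.
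\end{proof}

\section{Splittings of the cohomology ring}

Throughout this section we assume that
\[
  H^*(X)=A_1\otimes A_2,
\]
meaning that $A_1$ and $A_2$ are graded subrings and that multiplication is an isomorphism from their tensor product to $H^*(X)$. Each $A_i$ is also a quotient of $H^*(X)$, so it is generated by $\Lambda_i=A_i\cap\Lambda$. We have
\[
  \Lambda=\Lambda_1\oplus\Lambda_2,\qquad A_i=(\Sym\Lambda_i)/I_i,\qquad I=I_1S+I_2S,
\]
where $I_i=I\cap\Sym\Lambda_i$. Let $R_i$ be the image of $I_i$ in $R$. The retractions $S\to\Sym\Lambda_i$ show that $R=R_1\oplus R_2$, and that $R_i$ is the module of minimal relations of $A_i$.

Let $E\colon R\to R$ be the projection onto $R_1$ along $R_2$, and write
\[
  Ef_Q=\sum_Pe_{PQ}f_P.
\]
Since $E$ preserves degrees, $e_{PQ}=0$ unless $|P|=|Q|$. We call a missing face $Q$ \emph{pure} if $f_Q$ lies in $R_1$ or in $R_2$. In that case $e_{QQ}$ is $1$ or $0$, and the other entries of the $Q$-th column vanish.

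\begin{lemm}\label{meet}
If two distinct missing faces $P$ and $Q$ intersect, then $f_P$ and $f_Q$ both lie in $R_1$ or both lie in $R_2$. In particular, a missing face that is not pure is isolated.
\end{lemm}
\begin{proof}
Consider the Koszul algebra
\[
  \mathcal K=H^*(X)\otimes\textstyle\bigwedge\Lambda\otimes\Q,
\]
whose differential sends the exterior generator $\hat x$ corresponding to $x\in\Lambda$ to $x\in H^2(X)$. Its first homology is $\Tor_1^S(S/I,\Q)=R\otimes\Q$. For any $i\in P$, the class $f_P$ is represented by the cycle $\hat x_i\prod_{j\in P\setminus\{i\}}x_j$. Choosing the same $i\in P\cap Q$ for both missing faces, we obtain $f_Pf_Q=0$ in $H_2(\mathcal K)$.

The algebra $\mathcal K$ is the tensor product of the Koszul algebras of $A_1$ and $A_2$. By the K\"unneth formula, $R_1\otimes R_2\otimes\Q$ is a direct summand of $H_2(\mathcal K)$. Write $f_P=r_1+r_2$ and $f_Q=s_1+s_2$ with $r_i,s_i\in R_i$. The component of $f_Pf_Q$ in this summand is $r_1\otimes s_2-s_1\otimes r_2$, so
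\[
  r_1\otimes s_2=s_1\otimes r_2.
\]
If this tensor were non-zero, then $f_P$ and $f_Q$ would be proportional, contrary to Lemma~\ref{rel}. So both sides vanish. If $r_1\ne0$, it follows that $s_2=0$, hence $s_1\ne0$ and $r_2=0$. If $r_1=0$, then $r_2\ne0$, and hence $s_1=0$.
\end{proof}

\begin{lemm}\label{large}
Let $P$ be an isolated missing face with $k\ge3$ vertices. Then $e_{PP}\in\{0,1\}$, and $e_{PQ}=0$ for $Q\ne P$.
\end{lemm}
\begin{proof}
Take $C$ from Lemma~\ref{curve}, and write $C=C_1+C_2$, where $C_1$ vanishes on $\Lambda_2$ and $C_2$ vanishes on $\Lambda_1$. For a homogeneous $g\in S$ of degree $d$ we have
\[
  g(C_1+tC_2)=
  \begin{cases}
    g(C)&\text{if }g\in I_1,\\
    t^dg(C)&\text{if }g\in I_2.
  \end{cases}
\]
Since $I_1$ and $I_2$ generate $I$, Lemma~\ref{curve} shows that every element of $\m I$ of degree $k$ vanishes at $C_1+tC_2$ for all $t$.

Let $Q$ be a missing face with $k$ vertices. Write $x_Q=g_1+g_2+h$ with $g_i\in I_i$ and $h\in\m I$, all of degree $k$. Then $g_1$ represents $Ef_Q$ and $g_2$ represents $f_Q-Ef_Q$. Evaluating at $C_1+tC_2$ and using Lemma~\ref{curve}, we obtain
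\[
  \pm\prod_{j\in Q}\bigl(x_j(C_1)+t\,x_j(C_2)\bigr)=e_{PQ}+(\delta_{PQ}-e_{PQ})\,t^k.
\]
The left hand side is either zero or has only real roots. A real polynomial $a+bt^k$ with $ab\ne0$ and $k\ge3$ has a non-real root. Therefore $e_{PQ}(\delta_{PQ}-e_{PQ})=0$.
\end{proof}

This argument fails for $k=2$, and there the matrix of $E$ need not be diagonal (see Example~\ref{hirz}). Let $\mathcal B$ be the set of missing faces with two vertices that are not pure. They are isolated by Lemma~\ref{meet}. We write them as $Q=\{a_Q,b_Q\}$.

\begin{lemm}\label{pairs}
\textup{(a)} For $Q\in\mathcal B$ there are $u_1\in\Lambda_1$ and $u_2\in\Lambda_2$ such that
\[
  x_{a_Q}=u_1+u_2,\qquad x_{b_Q}=\pm(u_1-u_2),\qquad u_1^2,\,u_2^2\in I.
\]

\textup{(b)} We have $e_{QQ}\in\{0,1\}$ for $Q\in\mathcal B$. The set $\mathcal B$ can be ordered so that $e_{PQ}=0$ whenever $P,Q\in\mathcal B$ and $P>Q$.
\end{lemm}
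\begin{proof}
Write $x_{a_Q}=u_1+u_2$ and $x_{b_Q}=v_1+v_2$ with $u_i,v_i\in\Lambda_i$. The ideal $I$ contains no non-zero linear form, so every quadric in $I$ is the sum of a quadric in $I_1$ and a quadric in $I_2$. Hence
\[
  u_1v_1\in I_1,\qquad u_2v_2\in I_2,\qquad u_1v_2+v_1u_2=0.
\]
The first two products are non-zero because $Q$ is not pure. It follows that $v_1=\lambda u_1$ and $v_2=-\lambda u_2$ for some $\lambda\in\Q$. Both $x_{b_Q}$ and $u_1-u_2$ are primitive, the latter being the image of $x_{a_Q}$ under an automorphism of $\Lambda$. So $\lambda=\pm1$. This proves~(a), and shows that $Ef_Q$ is the class of $\lambda u_1^2$.

To prove~(b), write $K$ as the join of the complexes $\partial Q$, $Q\in\mathcal B$, and a complex $L$. Choose a maximal simplex $\tau$ of $L$, and put $\sigma=\tau\cup\{a_Q\colon Q\in\mathcal B\}$. In the basis~\eqref{basis} associated with $\sigma$, let $C_P$ be the coordinate function of $x_{b_P}$. It satisfies the conditions of Lemma~\ref{curve} for $P$ and the simplex $\sigma\setminus\{a_P\}$. We change its sign, if necessary, so that $x_{a_P}(C_P)=1$.

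Fix $P,Q\in\mathcal B$, take $u_1,u_2,\lambda$ for $Q$ as above, and put $\alpha=u_1(C_P)$ and $\beta=u_2(C_P)$. By Lemma~\ref{curve},
\[
  e_{PQ}=\lambda\alpha^2/x_P(C_P).
\]
If $P=Q$, then both $\alpha+\beta$ and $\alpha-\beta$ are $\pm1$. So one of $\alpha,\beta$ vanishes, and $e_{QQ}=\alpha^2/(\alpha^2-\beta^2)\in\{0,1\}$. If $P\ne Q$, then $x_{b_Q}(C_P)=0$. So $\alpha=\beta$, and
\begin{equation}\label{offd}
  x_{a_Q}(C_P)=2\alpha,\qquad e_{PQ}=\pm\alpha^2.
\end{equation}

Now consider the matrix $M=\bigl(x_{a_Q}(C_P)\bigr)_{P,Q\in\mathcal B}$. Given $\mathcal B'\subset\mathcal B$, replace $a_Q$ by $b_Q$ in $\sigma$ for all $Q\in\mathcal B'$. The result is another maximal simplex of $K$. The determinant of the transition matrix between the two bases~\eqref{basis} is, up to sign, the principal minor of $M$ corresponding to $\mathcal B'$. Thus every principal minor of $M$ is $\pm1$.

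On the other hand, $M$ has ones on the diagonal, and its other entries are even by~\eqref{offd}. Every principal minor is therefore congruent to $1$ modulo~$4$, and so equals~$1$. By Lemma~\ref{minor}, some ordering of $\mathcal B$ makes $M$ upper triangular. By~\eqref{offd}, this ordering has the required property.
\end{proof}

\begin{theo}\label{split}
Let $X$ be a toric or quasitoric manifold with $H^*(X)=A_1\otimes A_2$. Then $K$ is a join $K_1*K_2$ such that the restriction maps
\[
  A_1\to H^*(D_{\sigma_2}),\qquad A_2\to H^*(D_{\sigma_1})
\]
are isomorphisms for all maximal simplices $\sigma_1\in K_1$ and $\sigma_2\in K_2$.
\end{theo}
\begin{proof}
Order the missing faces as follows. First come the pure ones, then the elements of $\mathcal B$ in the order of Lemma~\ref{pairs}, and then the rest. Those in the last group are isolated and have at least three vertices.

Suppose $P>Q$. Then $e_{PQ}=0$: this is clear if $Q$ is pure, follows from Lemma~\ref{large} if $P$ is in the last group, and follows from Lemma~\ref{pairs} otherwise. So the matrix of $E$ is upper triangular, with diagonal entries $0$ and~$1$. Put
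\[
  \mathcal P_1=\{P\colon e_{PP}=1\},\qquad \mathcal P_2=\{P\colon e_{PP}=0\},
\]
and let $V_i$ be the union of the missing faces in $\mathcal P_i$. By Lemma~\ref{meet} the sets $V_1$ and $V_2$ are disjoint, so they partition $[m]$. Each missing face is contained in one of them. Therefore $K=K_1*K_2$, where $K_i$ is the full subcomplex on $V_i$.

The elements $Ef_P$ with $P\in\mathcal P_1$, together with the elements $f_P$ with $P\in\mathcal P_2$, are obtained from the basis of Lemma~\ref{rel} by a triangular matrix with ones on the diagonal. Hence they generate $R$ over $\Z$. By induction on the degree,
\begin{equation}\label{exch}
  I=I_1S+(x_P\colon P\in\mathcal P_2).
\end{equation}

Put $\Lambda'=H^2(D_{\sigma_2})$, and let $\pi\colon S\to\Sym\Lambda'$ be induced by restriction. A missing face $P\in\mathcal P_2$ has a vertex $j\in V_2\setminus\sigma_2$. Then $D_j$ does not meet $D_{\sigma_2}$, so $\pi(x_P)=0$. The complex of $D_{\sigma_2}$ is $K_1$, whose missing faces are the elements of $\mathcal P_1$. By~\eqref{ring}, the ideal of relations of $H^*(D_{\sigma_2})$ is thus generated by $\pi(I)$. Now~\eqref{exch} gives
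\begin{equation}\label{face}
  H^*(D_{\sigma_2})=(\Sym\Lambda')/\bigl(\pi(I_1)\bigr).
\end{equation}
This ring vanishes in high degrees and maps onto $\Sym\bigl(\Lambda'/\pi(\Lambda_1)\bigr)$. Hence $\pi(\Lambda_1)=\Lambda'$.

Applying the same argument to $1-E$, we see that $\Lambda_2$ maps onto $H^2(D_{\sigma_1})$. The ranks of $H^2(D_{\sigma_2})$ and $H^2(D_{\sigma_1})$ are $|V_1|-|\sigma_1|$ and $|V_2|-|\sigma_2|$. Their sum is $m-n$, the rank of $\Lambda_1\oplus\Lambda_2$. So both surjections are isomorphisms. By~\eqref{face}, the map $A_1\to H^*(D_{\sigma_2})$ is an isomorphism, and the same holds for $A_2\to H^*(D_{\sigma_1})$.
\end{proof}

\begin{exam}\label{hirz}
The Hirzebruch surface of degree $2k$ has missing faces $P=\{1,2\}$ and $Q=\{3,4\}$. In a suitable basis $x,y$ of $\Lambda$,
\[
  x_1=x_2=x,\qquad x_3=y+kx,\qquad x_4=y-kx.
\]
Its cohomology is the tensor product of $A_1=\Z[x]/(x^2)$ and $A_2=\Z[y]/(y^2)$. We have $Ef_P=f_P$ and $Ef_Q=-k^2f_P$. Theorem~\ref{split} realises $A_1$ by the sections $D_3,D_4$, and $A_2$ by the fibres $D_1,D_2$. The map $A_2\to H^*(D_3)$ has degree $\pm k$. So a rational isomorphism onto the cohomology of an invariant submanifold need not be an integral one.
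\end{exam}

\section{Homotopy decompositions}

In this section the word ``toric'' may be replaced throughout by ``projective toric'' or by ``quasitoric''.

\begin{theo}\label{factor}
Suppose that a toric manifold $X$ is homotopy equivalent to a product $Y_1\times Y_2$ of CW complexes. Then each $Y_i$ is homotopy equivalent to a toric manifold $D_\sigma\subset X$.
\end{theo}
\begin{proof}
Each $Y_i$ is a homotopy retract of $X$, so it is simply connected and has finitely generated free homology. Hence $H^*(X)=H^*(Y_1)\otimes H^*(Y_2)$. By Theorem~\ref{split}, there is $\sigma$ such that the composite $D_\sigma\to X\to Y_i$ induces an isomorphism in cohomology. By Whitehead's theorem it is a homotopy equivalence.
\end{proof}

\begin{defi}
A toric manifold of positive dimension is \emph{homotopy indecomposable} if it is not homotopy equivalent to a product of two toric manifolds of positive dimension. We define \emph{smoothly indecomposable} toric manifolds in the same way, using diffeomorphisms.
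\end{defi}

By Theorem~\ref{factor}, a homotopy indecomposable toric manifold is not homotopy equivalent to any product of two non-contractible CW complexes.

To compare two decompositions we first compare them in cohomology. The commutation argument below is the one that shows that the centre of a form of higher degree is commutative, as in Harrison~\cite{Har}. We apply it to the logarithm of the volume polynomial. Factorisations of the volume polynomial are also used in~\cite{FGIL}, to separate products of projective spaces from the other factor in their examples.

\begin{lemm}\label{refine}
Suppose that $H^*(X)=\bigotimes_{i=1}^rA_i=\bigotimes_{j=1}^sB_j$. Then there are graded subrings $A_{ij}$ such that
\[
  A_i=\bigotimes_jA_{ij},\qquad B_j=\bigotimes_iA_{ij}.
\]
Consequently, $H^*(X)$ has a unique finest tensor decomposition.
\end{lemm}
\begin{proof}
Let $p_i$ and $q_j$ be the projections of $\Lambda$ onto $A_i\cap\Lambda$ and $B_j\cap\Lambda$ defined by the two decompositions. We claim that $p=p_i$ and $q=q_j$ commute.

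Consider the non-zero polynomial $V(x)=\int_Xx^n$ on $\Lambda\otimes\R$. It is the product of a polynomial in $px$ and a polynomial in $(1-p)x$. At a point $x$ with $V(x)\ne0$, let $T_x$ be the third differential of $\log|V|$. This is a symmetric trilinear form, and $T_x(pu,(1-p)v,w)=0$ for all $u,v,w$. Therefore
\[
  T_x(pu,v,w)=T_x(pu,pv,w)=T_x(u,pv,w),
\]
so $p$ can be moved from any argument of $T_x$ to any other. The same holds for $q$. Hence
\[
  T_x(pqu,v,w)=T_x(qu,pv,w)=T_x(u,pv,qw)=T_x(pu,v,qw)=T_x(qpu,v,w).
\]
Put $z=(pq-qp)u$. By Euler's identity,
\[
  0=T_x(z,x,x)=2\,\partial_zV(x)/V(x).
\]
Thus $\int_Xzx^{n-1}=0$ for all $x$. The powers $x^{n-1}$ span $H^{2n-2}(X)\otimes\R$, so $z=0$ by Poincar\'e duality. This proves the claim.

It follows that $\Lambda$ is the direct sum of the subgroups $\Lambda_{ij}=p_iq_j\Lambda$. The ring endomorphism of $S$ induced by $p_i$ preserves $I$. Take $g\in I\cap\Sym(p_i\Lambda)$, write it as an $S$-linear combination of elements of the sets $I\cap\Sym(q_j\Lambda)$, and apply this endomorphism. We find that the ideal $I\cap\Sym(p_i\Lambda)$ is generated by its intersections with the rings $\Sym\Lambda_{ij}$, $1\le j\le s$. Hence $A_i=\bigotimes_jA_{ij}$, where $A_{ij}$ is the subring generated by $\Lambda_{ij}$. The same argument applies to $B_j$.

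Finally, a tensor decomposition has at most $m-n$ non-trivial factors. One with the largest number of them refines all the others.
\end{proof}

Suppose that we are given homotopy equivalences
\begin{equation}\label{two}
  X_1\times\ldots\times X_r\simeq X\simeq Y_1\times\ldots\times Y_s,
\end{equation}
where all the spaces are toric manifolds. Let $\pi_i\colon X\to X_i$ and $\pi'_j\colon X\to Y_j$ be the projections, and let $\iota_i\colon X_i\to X$ be the inclusion of a slice. We identify $H^*(X_i)$ and $H^*(Y_j)$ with subrings $A_i$ and $B_j$ of $H^*(X)$ by means of the projections, and take $A_{ij}$ from Lemma~\ref{refine}. Then $\iota_i^*$ is the identity on $A_i$ and kills the positive-degree part of $A_l$ for $l\ne i$. In particular, $\iota_i^*$ maps $B_j$ onto $A_{ij}$.

\begin{prop}\label{pieces}
Each $X_i$ is homotopy equivalent to a product $\prod_jG_{ij}$ of toric manifolds with $H^*(G_{ij})\cong A_{ij}$.
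\end{prop}
\begin{proof}
By Theorem~\ref{split}, there are toric submanifolds $G_{ij}\subset X_i$ such that the restrictions $A_{ij}\to H^*(G_{ij})$ are isomorphisms. Consider the composite
\[
  F\colon\prod_jG_{ij}\longrightarrow\prod_jY_j\simeq X\stackrel{\pi_i}{\longrightarrow}X_i,
\]
where the first map is the product of the maps $\pi'_j\iota_i|_{G_{ij}}$. An element $a\in A_{ij}$ lies in $B_j$, so $F^*a$ is pulled back from the factor $G_{ij}$. There it equals the restriction of $\iota_i^*a=a$. Thus $F^*$ is the tensor product of the isomorphisms $A_{ij}\to H^*(G_{ij})$, and $F$ is a homotopy equivalence.
\end{proof}

\begin{theo}\label{unique}
Every toric manifold is homotopy equivalent to a product of homotopy indecomposable toric manifolds, and these are unique up to order and homotopy equivalence. More precisely, if all the factors in~\eqref{two} are homotopy indecomposable, then $r=s$ and, after reordering, $A_i=B_i$ and each $\pi'_i\iota_i\colon X_i\to Y_i$ is a homotopy equivalence.
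\end{theo}
\begin{proof}
Existence follows by induction on the dimension. By Proposition~\ref{pieces}, for each $i$ exactly one ring $A_{ij}$ is non-trivial. By symmetry, the same holds for each $j$. So $r=s$, and after reordering $A_i=A_{ii}=B_i$. The map $\pi'_i\iota_i$ then induces an isomorphism in cohomology.
\end{proof}

\begin{coro}
If $X$, $Y$ and $Z$ are toric manifolds and $X\times Z$ is homotopy equivalent to $Y\times Z$, then $X$ is homotopy equivalent to $Y$.
\end{coro}

\section{Smooth decompositions}\label{smooth}

We now consider toric manifolds only, and assume that the equivalences in~\eqref{two} are diffeomorphisms.

\begin{prop}\label{tang}
If $A_i=B_j$, then $f=\pi'_j\iota_i\colon X_i\to Y_j$ is a homotopy equivalence, and $f^*TY_j$ is stably isomorphic to $TX_i$.
\end{prop}
\begin{proof}
The first statement follows because $f^*$ is an isomorphism. The bundle $\iota_i^*TX$ is stably isomorphic to $TX_i$, and it is the sum of the bundles $(\pi'_l\iota_i)^*TY_l$ over all $l$. For $l\ne j$ the ring $A_{il}$ is trivial, so $\pi'_l\iota_i$ induces zero on $H^2$. Since $TY_l$ is stably a sum of complex line bundles, its pullback is stably trivial.
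\end{proof}

By a theorem of Mazur~\cite{Maz}, it follows that $X_i\times\R^N$ and $Y_j\times\R^N$ are diffeomorphic for large $N$. By Theorem~\ref{unique}, this applies to all the factors if they are homotopy indecomposable.

Let $\mathcal C$ be the class of toric manifolds that have complex dimension at most three, are Bott manifolds, or have $b_2\le2$. The following lemma collects known classification results.

\begin{lemm}\label{rigid}
Let $X\in\mathcal C$, and let $Y$ be a toric manifold with an isomorphism of graded rings $H^*(X)\cong H^*(Y)$. If $\dim_\C X=3$, assume also that this isomorphism preserves the first Pontryagin class. Then $X$ and $Y$ are diffeomorphic.
\end{lemm}
\begin{proof}
A toric surface is diffeomorphic to $\C P^1\times\C P^1$ or to a blow-up of $\C P^2$ at finitely many points, and these manifolds are distinguished by their cohomology rings.

By Wall~\cite{Wall} and Jupp~\cite{Jupp}, closed simply connected smooth $6$-manifolds with torsion-free homology and $b_3=0$ are classified by the cohomology ring together with $w_2$ and $p_1$. In our case $w_2$ is determined by the ring, through Wu's formula $w_2xy=x^2y+xy^2\pmod2$ for $x,y\in H^2$.

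Suppose that $X$ is a Bott manifold of complex dimension $n$. By Lemma~\ref{rel}, the complex of $Y$ has $2n$ vertices and $n$ missing faces, each with two vertices. The missing faces cover the vertex set, so they are disjoint and the complex is the boundary of a crosspolytope. Then $Y$ is a Bott manifold by~\cite[Cor.~3.5]{MP}. Bott manifolds with isomorphic cohomology rings are diffeomorphic, by Choi, Hwang and Jang~\cite{CHJ}.

A toric manifold with $b_2=1$ is a projective space. One with $b_2=2$ is a two-stage generalised Bott manifold~\cite{Kl}, and two such manifolds with isomorphic cohomology rings are diffeomorphic~\cite[Th.~6.1]{CMS}.
\end{proof}

\begin{coro}\label{finite}
Up to order and diffeomorphisms of the factors, a toric manifold has only finitely many smooth decompositions into toric manifolds of positive dimension.
\end{coro}
\begin{proof}
By Lemma~\ref{refine}, only finitely many subrings of $H^*(X)$ are tensor factors. By Proposition~\ref{tang}, two factors with the same subring are related by a homotopy equivalence preserving the Pontryagin classes. Closed simply connected manifolds of dimension at least five that are related in this way fall into finitely many diffeomorphism types~\cite[\S13]{Sul}. In lower dimensions we apply Lemma~\ref{rigid}.
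\end{proof}

\begin{theo}\label{smuniq}
Let $X_1,\ldots,X_r$ and $Y_1,\ldots,Y_s$ be smoothly indecomposable toric manifolds in $\mathcal C$. If $\prod_iX_i$ is diffeomorphic to $\prod_jY_j$, then $r=s$ and, after reordering, $X_i$ is diffeomorphic to $Y_i$ for every $i$.
\end{theo}
\begin{proof}
We show that for each $i$ only one ring $A_{ij}$ is non-trivial. By symmetry the same then holds for each $j$, and the theorem follows from Proposition~\ref{tang} and Lemma~\ref{rigid}.

Suppose that at least two of the rings $A_{ij}$ are non-trivial. By Theorem~\ref{split}, $X_i$ has the cohomology ring of a product of two toric manifolds of positive dimension. If $\dim_\C X_i\ne3$, then $X_i$ is diffeomorphic to this product by Lemma~\ref{rigid}, a contradiction.

Let $\dim_\C X_i=3$. Then one of the rings $A_{ij}$ has the form $A'=\Z[t]/(t^2)$. Let $A''$ be the tensor product of the others. Applying $\iota_i^*$ to the identity $p_1(X)=\sum_jp_1(Y_j)$, we see that $p_1(X_i)$ is a sum of elements of the rings $A_{ij}$. Since $A'$ vanishes in degree four, $p_1(X_i)\in A''$.

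Apply Theorem~\ref{split} to the decomposition $H^*(X_i)=A'\otimes A''$. The join factor corresponding to $A'$ is the complex of $\C P^1$, so it is the boundary of a missing face $Q=\{a,b\}$. The restriction $A''\to H^*(D_a)$ is an isomorphism.

We claim that $x_a^2$ restricts to zero on $D_a$. If $Q$ is pure, then $x_ax_b$ is a multiple of $t^2$ in $S$. So $x_a=\pm t$, and $x_a^2=0$ in cohomology. Otherwise Lemma~\ref{pairs} gives $x_a=u_1+u_2$ and $x_b=\pm(u_1-u_2)$, with $u_1^2=0$ in cohomology. As $x_b$ vanishes on $D_a$, the restriction of $x_a$ equals that of $2u_1$. This proves the claim.

The normal bundle of $D_a$ has Euler class $x_a|_{D_a}$. Therefore $p_1(X_i)|_{D_a}=p_1(D_a)$, and the isomorphism
\[
  H^*(X_i)=A'\otimes A''\cong H^*(\C P^1\times D_a)
\]
preserves $p_1$. By Lemma~\ref{rigid}, $X_i$ is diffeomorphic to $\C P^1\times D_a$, again a contradiction.
\end{proof}

In particular, Masuda's question has a positive answer for all toric manifolds of complex dimension at most four. For cancellation, only one of the manifolds involved needs to belong to $\mathcal C$.

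\begin{theo}\label{smcanc}
Let $X\in\mathcal C$, and let $Y$ and $Z$ be arbitrary toric manifolds. If $X\times Z$ is diffeomorphic to $Y\times Z$, then $X$ is diffeomorphic to $Y$.
\end{theo}
\begin{proof}
Call a tensor decomposition of the cohomology ring of a toric manifold \emph{admissible} if $p_1$ is a sum of elements of the factors. The common refinement of two admissible decompositions is admissible. Indeed, in the notation of Lemma~\ref{refine}, write $p_1=\sum_jb_j$ with $b_j\in B_j$. The component of $p_1$ in $A_i$ is the sum of the projections of the $b_j$ to $A_i$, and these lie in the rings $A_{ij}$.

Hence there is a unique finest admissible decomposition. Consider the list of its non-trivial factors, each equipped with the corresponding component of $p_1$ and taken up to isomorphism. This list, counted with multiplicities, is a diffeomorphism invariant, and the list of a product is the union of the lists of its factors. It follows that $X$ and $Y$ have the same list. So there is an isomorphism $H^*(X)\cong H^*(Y)$ preserving $p_1$, and Lemma~\ref{rigid} applies.
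\end{proof}

The smallest case of the smooth problem that our arguments do not decide is the following.

\begin{prob}
Let $X$ and $Y$ be toric manifolds of complex dimension four such that $X\times\C P^1$ and $Y\times\C P^1$ are diffeomorphic. Are $X$ and $Y$ diffeomorphic?
\end{prob}

\end{document}
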